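\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\eps{\varepsilon}
\def\la{\lessapprox}
\def\Re{\operatorname{Re}}

\title[NLS with white noise and unprepared data]
{Two dimensional nonlinear Schr\"odinger equation with spatial white noise potential and unprepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing NLS on $\T^2$ with a spatial white noise potential and nonlinearity $u|u|^p$, $p\geq2$. Almost surely, for every datum in $H^s$ with $1-\frac7{6p}<s<1$, the solutions of the mollified equations converge in $H^s$ on every bounded time interval after a renormalization of the phase, and the limit equation is globally well-posed. This removes the assumption of well-prepared data from the theorems of N.~Tzvetkov and N.~Visciglia.
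\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main result}
This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
i\partial_tu=\Delta u+\xi u+\lambda u|u|^p,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\T^2,
\end{equation}
where $\T^2=(\R/2\pi\Z)^2$, $p\geq2$ is real, $\lambda<0$, and
$$\xi(x,\omega)=\sum_{n\in\Z^2\setminus\{0\}}g_n(\omega)e^{in\cdot x}$$
is the white noise. The $g_n$ are standard complex gaussians, independent apart from the relation $g_{-n}=\overline{g_n}$. Fix a real even function $\chi\in C_c^\infty(\{|x|<1/2\})$ of integral one, and set for $\eps\in(0,1)$
$$\xi_\eps=\eps^{-2}\chi(\cdot/\eps)*\xi,\quad Y=\Delta^{-1}\xi,\quad Y_\eps=\Delta^{-1}\xi_\eps,\quad C_\eps=\sum_{n\neq0}\frac{\hat\chi(\eps n)^2}{|n|^2}.$$
Solving \eqref{NLS} means passing to the limit in
\begin{equation}\label{NLSeps}
i\partial_tu_\eps=\Delta u_\eps+\xi_\eps u_\eps+\lambda u_\eps|u_\eps|^p,\qquad u_\eps(0)=u_{0,\eps}.
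\end{equation}

This was done globally in time by Debussche and Weber \cite{DW} for $p=2$, and by Tzvetkov and Visciglia for $2\leq p\leq3$ in \cite{TV} and for all $p\geq2$ in \cite{TV2}. In these works the data are \emph{well-prepared}: $e^Yu_0\in H^2$ and $u_{0,\eps}=e^{Y-Y_\eps}u_0$. Another approach, based on the self-adjoint realization of $\Delta+\xi$, is developed in \cite{GUZ,Za,MZ}. For the cubic equation it gives local solutions in $H^s$, $\frac12<s<1$, and global solutions of finite energy, that is, with $e^Yu_0\in H^1$. No smooth datum other than $0$ has finite energy. It is asked in \cite{TV} whether the preparation of the data can be avoided by working at some level $H^s$ with $s<1$. Our main result answers this question for all $p\geq2$.

Let $\mathcal S^s$ be the set of $u\in\mathcal C(\R;H^s(\T^2))$ which belong to $L^q_{\rm loc}(\R\times\T^2)$ for some $q>2p$.

\begin{theorem}\label{thm1}
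There is an event $\Sigma$ of probability one on which the following holds. Let $p\geq2$, $\lambda<0$ and
\begin{equation}\label{range}
1-\frac7{6p}<s<1 .
\end{equation}
Let $u_0\in H^s(\T^2)$ and let $u_{0,\eps}\to u_0$ in $H^s$, for instance $u_{0,\eps}=u_0$. Then \eqref{NLSeps} has a unique solution $u_\eps\in\mathcal S^s$, and there is $u\in\mathcal S^s$, independent of the choice of $u_{0,\eps}$, such that for every $T>0$
\begin{equation}\label{conv}
\sup_{|t|\leq T}\|e^{iC_\eps t}u_\eps(t)-u(t)\|_{H^s}\overset{\eps\to0}\longrightarrow0 .
\end{equation}
In the same topology $e^{iC_\eps t}e^{Y_\eps}u_\eps\to e^Yu$ and $|u_\eps|\to|u|$. Moreover $\|u(t)\|_{H^s}$ grows at most polynomially in $|t|$.
\end{theorem}

The data of \cite{DW,TV,TV2} satisfy our assumptions for every $s$ in the range \eqref{range}, so for them $u$ is the solution constructed there. (The phase is printed with the opposite sign in \cite{TV}. The sign in \eqref{conv} is the one that leads to the gauged equation of that paper.)

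The range \eqref{range} goes below $1-\frac1p$, which is the limit of the \emph{local} theory based on the Strichartz estimates of \cite{BGT,MZ}. It does not reach the scaling exponent $1-\frac2p$. We expect Theorem~\ref{thm1} to hold for all $s\in(1-\frac2p,1)$, but we do not prove this. Without noise, global well-posedness in that range is known on $\T^2$ for $p=2$, by Herr and Kwak \cite{HK}, and on $\R^2$ for even $p\geq4$, by Wang \cite{Wa}. On $\T^2$ with $p>2$ it appears to be open. Our proof also applies to $\xi=0$, and for $p>2$ we have not found the range \eqref{range} in the literature even in that case.

\subsection{The gauge transform and the reduced problem}
For $\eps>0$ let $H_\eps=-\Delta-\xi_\eps+C_\eps+c_\omega$, where $c_\omega$ is a large constant. With the transform $v=e^{Y_\eps}f$ of \cite{HL,DW}, an integration by parts gives
\begin{equation}\label{form}
\langle H_\eps f,f\rangle=\int_{\T^2}\big(|\nabla v|^2-{:}|\nabla Y_\eps|^2{:}\,|v|^2+c_\omega|v|^2\big)e^{-2Y_\eps},
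\end{equation}
where ${:}|\nabla Y_\eps|^2{:}=|\nabla Y_\eps|^2-C_\eps$. This function converges to a distribution ${:}|\nabla Y|^2{:}$. Hence \eqref{form}, with $Y_0=Y$ and $v\in H^1$, also defines a self-adjoint operator $H_0$. We put $F(u)=u|u|^p$ and consider
\begin{equation}\label{red}
i\partial_tu=H_\eps u+F(u),\qquad \eps\in[0,1),
\end{equation}
in the sense of the Duhamel formula in $H^{-1/2}$. Theorem~\ref{thm1} will follow from the next statement.

\begin{theorem}\label{thm2}
Let $\omega\in\Sigma$, $p\geq2$, and assume \eqref{range}. For $\eps\in[0,1)$ and $u_0\in H^s$, equation \eqref{red} has a unique solution $\Phi_\eps(u_0)\in\mathcal S^s$ with datum $u_0$. Its $H^s$ norm grows at most polynomially, uniformly in $\eps$. For every $T>0$ the map $\Phi_\eps:H^s\to\mathcal C([-T,T];H^s)$ is continuous, and $\Phi_\eps(u_{0,\eps})\to\Phi_0(u_0)$ in this space if $\eps\to0$ and $u_{0,\eps}\to u_0$ in $H^s$.
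\end{theorem}

As in the $I$-method \cite{CKSTT}, we show that the energy of a regularization of $u$ at frequency $N$ is almost conserved. We regularize in \emph{time}, at scale $N^{-2}$, because this commutes with $H_\eps$. The computation of Constantin, E and Titi for the Euler equation \cite{CET} then shows that the energy flux is cubic in the time increments of $u$. As in Kato's use of time derivatives \cite{Ka2}, these increments solve a linear equation with a potential of size $|u|^p$.

Three facts control the flux. First, $e^{-itH_\eps}$ stays close to $e^{it\Delta}$ for times that hardly depend on the frequency. Second, although the nonlinear time scale can be almost as short as $N^{-7/6}$, the increments behave like free waves on intervals of length $N^{-2/3}$, because $|u|^p$ varies slowly in time. (Control of high frequencies over long intervals, by other means, is also the basis of \cite{Wa}.) Third, in a resonant triple two of the frequencies are almost orthogonal, which we exploit as in \cite{CKSTT2}.

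\subsection{Notations}
We write $H=H_\eps$, $\|f\|_q=\|f\|_{L^q(\T^2)}$, $\|f\|_{\cH^\nu}=\|H^{\nu/2}f\|_2$ and $L^q_I=L^q(I\times\T^2)$. The letters $K,L,M,N$ denote dyadic integers. We set $\Pi_{\leq K}=\mathbf 1_{[0,K^2]}(H)$, $\Pi_K=\Pi_{\leq K}-\Pi_{\leq K/2}$ and $\Pi_{>K}=1-\Pi_{\leq K}$. The spectrum of a function of $(t,x)$ refers to the characters $e^{i(n\cdot x-\sigma t)}$. We fix an even $\zeta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and denote by $S_L$ the multiplier $\zeta(|n|/L)\zeta(\sigma/L^2)$.

Implicit constants may depend on $\omega$ and on the exponents involved, but never on $\eps$. The number $\eta>0$ is arbitrarily small and may change from line to line. We write $A\la B$ if $A\lesssim_\eta N^\eta B$ for every $\eta>0$.

\subsection{Plan of the remaining part of the paper}
Section~2 compares $H$ with $-\Delta$, and Section~3 collects estimates for free waves. In Section~4 we introduce the modified energy and deduce the a priori bounds from Proposition~\ref{flux}. Theorems~\ref{thm2} and \ref{thm1} are proved in Sections~5 and~6. Proposition~\ref{flux}, which is the main estimate, is proved in Section~7.

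\section{Probabilistic results}

We use \cite[Proposition 2.1]{TV} in the following form, which follows from it by Sobolev embedding. Almost surely, for every $\nu\in(0,1)$ we have $Y\in C^\nu$, ${:}|\nabla Y|^2{:}\in C^{-\nu}$ and, for some $\kappa>0$,
\begin{equation}\label{TVprop}
\|Y_\eps-Y\|_{C^\nu}+\big\|{:}|\nabla Y_\eps|^2{:}-{:}|\nabla Y|^2{:}\big\|_{C^{-\nu}}\lesssim\eps^\kappa .
\end{equation}
We define $\Sigma$ as the event on which this and Lemma~\ref{matrix} below hold. The next lemma is essentially known, see \cite{DW,GUZ}.

\begin{lemma}\label{forms}
If $c_\omega$ is large enough, then $H_\eps\geq1$ for all $\eps\in[0,1)$, and
\begin{equation}\label{equiv}
\|f\|_{\cH^1}\sim\|e^{Y_\eps}f\|_{H^1},\qquad \|f\|_{\cH^\nu}\sim\|f\|_{H^\nu}\quad(|\nu|<1).
\end{equation}
Moreover, for some $\kappa>0$,
\begin{equation}\label{groups}
\|(e^{-itH_\eps}-e^{-itH_0})f\|_2\lesssim(1+|t|)\eps^\kappa\|f\|_{H^{1/2}}.
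\end{equation}
\end{lemma}

\begin{proof}
By \eqref{TVprop} the second term of \eqref{form} is $O(\|v\|_{H^{1/2}}^2)$, which gives the first equivalence. The second follows by interpolation and duality, since $e^{\pm Y_\eps}$ are uniformly bounded multipliers of $H^\nu$ for $0\leq\nu<1$.

Let $A_\eps:H^1\to H^{-1}$ be the operator of \eqref{form} in the variable $v$. Then $A_\eps-A_0=O(\eps^\kappa)$, so $R_\eps=H_\eps^{-1}=e^{-Y_\eps}A_\eps^{-1}e^{-Y_\eps}$ satisfies $R_\eps-R_0=O(\eps^\kappa)$ on $L^2$. Differentiating $e^{-i(t-t')H_\eps}R_\eps R_0e^{-it'H_0}$ in $t'$, we find
$$\|R_\eps(e^{-itH_\eps}-e^{-itH_0})R_0\|\lesssim|t|\eps^\kappa .$$
Hence $\|(e^{-itH_\eps}-e^{-itH_0})R_0^2\|\lesssim(1+|t|)\eps^\kappa$, and interpolation gives \eqref{groups} with a smaller $\kappa$.
\end{proof}

By \eqref{equiv}, the Gagliardo--Nirenberg and Trudinger inequalities hold with $\cH^1$ in place of $H^1$, and
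\begin{equation}\label{bern}
\|\Pi_{\leq K}\|_{L^2\to L^q}=\|\Pi_{\leq K}\|_{L^{q'}\to L^2}\lesssim K^{1-2/q},\qquad 2\leq q<\infty .
\end{equation}
Let $P_M$ be the Fourier projector on $\{|n|\leq M\}$.

\begin{lemma}\label{matrix}
Almost surely, for all $\eta>0$, all $M$, all $\eps\in(0,1)$ and all dyadic $t\leq1$,
$$\Big\|\int_0^te^{-it'\Delta}P_M\xi_\eps P_Me^{it'\Delta}dt'\Big\|_{L^2\to L^2}\lesssim M^\eta t^{1/2}.$$
\end{lemma}

\begin{proof}
Since $\xi_\eps$ is an average of translates of $\xi$, it suffices to bound the operator $\Xi$ obtained with $\xi$ in place of $\xi_\eps$. As $\xi=\Delta Y$ with $Y$ bounded, $\|P_M\xi P_M\|\lesssim M^2$, and we may assume $t\geq M^{-4}$.

Now $\Xi$ is a centered Hermitian gaussian matrix of size $d\lesssim M^2$, with entries $g_{n-m}\int_0^te^{it'(|n|^2-|m|^2)}dt'$, where $g_0=0$. The matrix $\mathbb E\,\Xi^2$ is diagonal. By the divisor bound for sums of two squares, its entries are at most
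$$\sum_{|m|\leq M}\min\big(t^2,4\big||n|^2-|m|^2\big|^{-2}\big)\lesssim M^\eta t .$$
We apply the inequality $\mathbb P(\|\Xi\|\geq x)\leq2d\exp(-x^2/(2\|\mathbb E\,\Xi^2\|))$ of \cite[Theorem 4.1]{Tr} with $x=M^\eta t^{1/2}$. These probabilities are summable over $M$ and dyadic $t\in[M^{-4},1]$, and the Borel--Cantelli lemma concludes.
\end{proof}

\begin{prop}\label{echo}
For $0<\beta<\frac12$, $\eta>0$, $\eps\in[0,1)$ and $t\in\R$,
$$\|(e^{-itH}-e^{it\Delta})f\|_2\lesssim|t|^\beta\|f\|_{H^\eta}.$$
\end{prop}

\begin{proof}
It suffices to prove the bound $K^\eta t^\beta$ when $f=P_Kf$, $\|f\|_2=1$, $K\geq2$ and $0<t\leq1$. The exponents $B_j$ below do not depend on $\eta$.

\emph{First step: reduction to finite dimension.} For $2\beta<\nu<1$, \eqref{equiv} bounds the left-hand side by $C(tK^2)^{\nu/2}$. We may thus assume $t\geq K^{-B_1}$ and neglect errors $O(K^{-B_1})$. By \eqref{groups} we may then assume $\eps\geq K^{-B_2}$. The potential $W=H+\Delta$ now satisfies $\|W\|_\infty\lesssim K^{B_3}$, so $\|e^{-itH}f\|_{H^2}\lesssim K^{2+B_3}$. By the Duhamel formula, replacing $H$ with $H'=-\Delta+P_MWP_M$ produces an error $O(K^{2+2B_3}M^{-2})$. This is negligible for $M=K^{B_4}$ with $B_4\geq B_3$ large.

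\emph{Second step: a doubling argument}, as in Young integration. On the range of $P_M$ let
$$U(t)=e^{-it\Delta}e^{-itH'},\qquad Z(t)=\int_0^te^{-it'\Delta}P_MWP_Me^{it'\Delta}dt'.$$
Since $C_\eps\lesssim\log M$, Lemma~\ref{matrix} gives for dyadic $t\leq1$
$$\|Z(t)\|\leq C\min(M^\eta t^{1/2},Mt)\leq b(t):=CM^{3\eta}t^{1/2+\eta}.$$
We have $U(2t)=e^{-it\Delta}U(t)e^{it\Delta}U(t)$ and $Z(2t)=Z(t)+e^{-it\Delta}Z(t)e^{it\Delta}$. Hence $d(t)=\|U(t)-1+iZ(t)\|$ satisfies
$$d(2t)\leq2d(t)+(b(t)+d(t))^2 .$$
Choose $C_1$ with $2C_1+4\leq2^{1+2\eta}C_1$. The inequality $d(t)\leq C_1b(t)^2$ holds for very small $t$, since $d(t)=O_M(t^2)$. It passes from $t$ to $2t$ as long as $C_1b(t)\leq1$. As $U$ is unitary, we get $\|U(t)-1\|\lesssim b(t)$ for all dyadic $t\leq1$. The function $\|U(t)-1\|=\|e^{-itH'}-e^{it\Delta}\|$ is subadditive, so the bound extends to all $t\leq1$.
\end{proof}

\begin{corollary}
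Let $0<\beta<\frac12$ and $I=[0,\tau]$, $\tau\leq1$. Then
\begin{equation}\label{str}
\|(e^{-itH}-e^{it\Delta})f\|_{L^4_I}\lesssim\tau^\beta\|f\|_{H^\eta},\qquad\|e^{-itH}f\|_{L^4_I}\lesssim\|f\|_{H^\eta}.
\end{equation}
If $i\partial_tw=Hw+g$ on $I$ and $\|\Pi_Kw\|_{L^\infty(I;L^2)}\leq A$, then
\begin{equation}\label{star}
\|\Pi_Kw\|_{L^4_I}^4\lesssim K^\eta\big(A^4+A^{8/3}\|g\|_{L^{4/3}_I}^{4/3}\big).
\end{equation}
\end{corollary}

\begin{proof}
We transfer Bourgain's estimate $\|e^{it\Delta}f\|_{L^4_I}\lesssim\|f\|_{H^\eta}$ from \cite{Bo} by the step function argument of \cite{KT}. We may assume $\beta>\frac14$. By Proposition~\ref{echo}, \eqref{equiv} and interpolation, $y(t)=e^{-it\Delta}e^{-itH}f$ is $\beta$-H\"older with values in $H^{\eta'}$ for some $\eta'>0$, with constant $C\|f\|_{H^\eta}$. Cut $I$ into $2^j$ equal intervals, and let $y_j$ be the step function equal to $y$ at their left endpoints. Then $y_0=f$ and
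$$\|e^{it\Delta}(y_j-y_{j-1})\|_{L^4_I}\lesssim2^{j/4}(2^{-j}\tau)^\beta\|f\|_{H^\eta}.$$
Summing over $j$ gives \eqref{str}.

By \eqref{str}, its dual and the Christ--Kiselev lemma \cite{CK}, we have $\|\Pi_Kw\|_{L^4_{I'}}\lesssim K^\eta A$ on every subinterval $I'$ with $\|g\|_{L^{4/3}_{I'}}\leq A$. At most $1+(\|g\|_{L^{4/3}_I}/A)^{4/3}$ such subintervals are needed to cover $I$. This proves \eqref{star}.
\end{proof}

\section{Some useful facts}

In this section $I$ is an interval of length $\tau\leq1$.

\begin{lemma}\label{disp}
If $\hat f$ is supported in a square of side $L$, then
$$\|e^{it\Delta}f\|_{L^2(I;L^\infty)}^2\lesssim(1+\tau L)\log(2L)\|f\|_2^2 .$$
If $\hat f$ is supported in an $L\times1$ rectangle, of any orientation, and $\tau\leq1/L$, then
$$\|e^{it\Delta}f\|_{L^2(I;L^\infty)}^2\lesssim\tau^{1/2}\|f\|_2^2 .$$
\end{lemma}

\begin{proof}
We may assume $\tau\leq1/L$ and, by Galilean invariance, that the support contains the origin. Let $e,e^\perp$ be the directions of the sides and $L,\ell$ their lengths, $\ell\in\{1,L\}$. By Poisson summation,
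$$\sum_n\zeta\Big(\frac{n\cdot e}L\Big)\zeta\Big(\frac{n\cdot e^\perp}\ell\Big)e^{i(n\cdot x-t|n|^2)}=\sum_{x'\in x+2\pi\Z^2}k_L(t,x'\cdot e)\,k_\ell(t,x'\cdot e^\perp),$$
where $k_\ell(t,a)=\int\zeta(b/\ell)e^{i(ab-tb^2)}db$. For $|t|\leq1/\ell$, stationary and non-stationary phase give $|k_\ell(t,a)|\lesssim\min(\ell,|t|^{-1/2})(1+|a|)^{-3}$. For $|t|\leq\tau$ the kernel is therefore $O(\min(L^2,|t|^{-1}))$ if $\ell=L$, and $O(|t|^{-1/2})$ if $\ell=1$. We conclude by the $TT^*$ argument and Young's inequality in time.
\end{proof}

The second part of the next lemma uses the orthogonality of thin strips, as in \cite{HTT}.

\begin{lemma}\label{weight}
Let $q\geq1$ and let $y\in L^\infty(\R;L^q)$ have spectrum in $\{|n|\leq2L,\ |\sigma|\leq2L^2\}$. Then
$$\int_I\int_{\T^2}|y|^q|e^{it\Delta}f|^2\lesssim b\,\|y\|_{L^\infty L^q}^q\|f\|_2^2$$
holds in each of the following cases:
\begin{itemize}
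\item[(a)] $b=(1+\tau L)\log(2L)$;
\item[(b)] $b=L^2K^{-1}(\tau^{1/2}+L^{-1})$, if $\tau\leq1/L$, $K\lesssim L^2$ and $|n|\gtrsim K$ on the support of $\hat f$.
\end{itemize}
\end{lemma}

\begin{proof}
Enlarging $I$, we assume $\tau\geq L^{-2}$. By Jensen's inequality applied to $y=S_{2L}y$, we have $|y|^q\lesssim\Psi*|y|^q$, where $\Psi$ majorizes the modulus of the kernel of $S_{2L}$. We can choose $\Psi$ with integral $O(1)$ and spectrum in $\{|n|\lesssim L,|\sigma|\lesssim L^2\}$. Let $t_0$ be the center of $I$, and let $\vartheta\geq\mathbf 1_{[-1,1]}$ be a Schwartz function with compactly supported Fourier transform. The weight $U=\vartheta((t-t_0)/\tau)\,(\Psi*|y|^q)$ also has spectrum in $\{|n|\lesssim L,|\sigma|\lesssim L^2\}$.

Write $f=\sum f_j$ by restricting $n$ to squares of side $L$ and $|n|^2$ to intervals of length $L^2$. In $L^2(U\,dx\,dt)$, each $e^{it\Delta}f_j$ is orthogonal to all but $O(1)$ of the others. Hence the left-hand side is
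$$\lesssim\|y\|_{L^\infty L^q}^q\sum_j\int\vartheta\Big(\frac{t-t_0}\tau\Big)\|e^{it\Delta}f_j\|_\infty^2\,dt ,$$
and Lemma~\ref{disp} gives (a). Two points $n,n_0$ of the support of $\hat f_j$ satisfy $|n_0\cdot(n-n_0)|\lesssim L^2$. In case (b) this support is thus covered by $O(L^2/K)$ rectangles $L\times1$, and we use Cauchy--Schwarz and Lemma~\ref{disp}.
\end{proof}

The following is a special case of the bilinear estimates of \cite{DPST,FSWW}. We include its short proof.

\begin{lemma}\label{bil}
Let $\hat f_1,\hat f_2$ be supported in squares $Q_1,Q_2$ of side $L\ll M$, at distance $\sim M$ from each other. If $\tau\leq M^{-2/3}$, then
$$\|e^{it\Delta}f_1\,e^{it\Delta}f_2\|_{L^2_I}^2\lesssim(L/M+\tau^{1/2})\|f_1\|_2^2\|f_2\|_2^2 .$$
\end{lemma}

\begin{proof}
By Plancherel and Cauchy--Schwarz, the best constant is at most
$$C\tau\sup_{k,\sigma}\#\big\{n\in\Z^2\cap Q_1\cap(k-Q_2):\ \big||n-k/2|^2-\sigma\big|\leq1/\tau\big\}.$$
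Here $|n-k/2|\sim M$. Let $\delta=1/(\tau M)$. If $\delta\gtrsim1$ there are $O(L\delta)$ points. Otherwise, after possibly exchanging the coordinates, the points lie within $O(\delta)$ of the graph of a function $\phi$ on an interval of length $O(L)$, with $|\phi'|\lesssim1$ and $|\phi''|\sim1/M$. Van der Corput's estimate \cite[Theorem 2.2]{GK} gives
$$\Big|\sum_me^{2\pi ij\phi(m)}\Big|\lesssim L(j/M)^{1/2}+(M/j)^{1/2},\qquad j\geq1 .$$
Using the Fej\'er kernel of order $\sim1/\delta$, we find $O(L\delta+L(\delta M)^{-1/2}+(\delta M)^{1/2})$ points. The constant is thus $O(L/M+L\tau^{3/2}+\tau^{1/2})$, and $\tau^{3/2}\leq1/M$.
\end{proof}

\begin{lemma}\label{triples}
Let $L\ll M$ and $K\lesssim M$, and tile the plane by squares of side $L$. Let $\mathcal T$ be the set of triples $(Q_1,Q_2,Q_3)$ of squares which contain points $n_1,n_2,n_3$ with
$$|n_1|\sim M,\qquad n_3=n_1+n_2+O(L),\qquad n_1\cdot n_2=O(LM),$$
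where $|n_2|\sim K$ if $K\gg(LM)^{1/2}$, and $|n_2|\lesssim(LM)^{1/2}$ otherwise. Then, with $R=\min(M/K,(M/L)^{1/2})$,
$$\sum_{\mathcal T}|b_1(Q_1)b_2(Q_2)b_3(Q_3)|\lesssim R^{1/2}\|b_1\|_{\ell^2}\|b_2\|_{\ell^2}\|b_3\|_{\ell^2}.$$
\end{lemma}

\begin{proof}
Any two squares of a triple leave $O(1)$ choices for the third. Suppose first $K\lesssim(LM)^{1/2}$. Given $Q_1$, the point $n_2$ lies in a strip of width $O(L)$, which leaves $O((M/L)^{1/2})$ choices for $Q_2$. It suffices to bound the sum by $(\sum_{\mathcal T}|b_1|^2)^{1/2}(\sum_{\mathcal T}|b_2b_3|^2)^{1/2}$.

Suppose now $K\gg(LM)^{1/2}$, and divide the plane into sectors $\Gamma$ of aperture $\sim L/K$. If the center of $Q_1$ is in $\Gamma$, then that of $Q_2$ is in a double sector $\Gamma^\perp$ of aperture $O(L/K)$, orthogonal to $\Gamma$. Given $\Gamma$ and $Q_3$, the point $n_2$ lies in two orthogonal strips of widths $O(L)$ and $O(LM/K)$. This leaves $O(M/K)$ choices for $Q_2$. By Cauchy--Schwarz, $\Gamma$ contributes at most $C(M/K)^{1/2}\|b_1\|_{\ell^2(\Gamma)}\|b_2\|_{\ell^2(\Gamma^\perp)}\|b_3\|_{\ell^2}$. We sum over $\Gamma$ by Cauchy--Schwarz.
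\end{proof}

\section{Modified energy and $H^s$ a priori bounds}\label{sec4}

In this section $\eps>0$ and $u(0)\in H^2$. It is classical that \eqref{red} then has a solution $u\in\mathcal C(\R;H^2)$, see \cite{BGT,TV2}. It conserves $\|u\|_2$ and the energy
$$\cE(u)=\frac12\|u\|_{\cH^1}^2+\frac1{p+2}\|u\|_{p+2}^{p+2}.$$
Let $s$ satisfy \eqref{range}, so that $s>\frac5{12}$ and $s>1-\frac2p$. Let $N$ be large. Up to Proposition~\ref{flux} included, and in Section~\ref{sec7}, we assume
\begin{equation}\label{boot}
\cE(\Pi_{\leq K}u(t))\leq K^{2-2s}\qquad\text{for all }K\geq N,\ t\in[0,T].
\end{equation}
Let $D$ be the dyadic integer in $[N^{2/3},2N^{2/3})$, and put
$$E=N^{2-2s},\qquad\gamma=\frac76-p(1-s)>0,\qquad a_K=\frac{\max(K,N)^{1-s}}K .$$
Thus $E^{p/2}=N^{7/6-\gamma}$, and \eqref{boot} gives
\begin{equation}\label{tail}
\|\Pi_{>K}u(t)\|_2\lesssim a_K\qquad\text{for all }K .
\end{equation}
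Implicit constants may depend on a bound for $\|u(0)\|_2$, but not on $N$ or $T$. We denote by $c$ various positive exponents which depend only on $p$ and on a lower bound for $\gamma$.

Suppose that $\|f\|_2\lesssim1$ and $\cE(f)\lesssim E$. By the H\"older and Gagliardo--Nirenberg inequalities, $\|f\|_q^q$ is $O(E^{(q-2)/p})$ for $2\leq q\leq p+2$, and $O(E^{(q-p)/2})$ for $q\geq p+2$. Since $1-\frac2p\leq\frac p8$ and $3-\frac4p\leq\frac{9p}{16}$, we obtain
\begin{equation}\label{static}
\|f\|_p^p\lesssim N^{7/24},\qquad E\|f\|_{2p-2}^{2p-2}\lesssim N^{21/16-\gamma},\qquad\|f\|_{2p}^{2p}\lesssim N^{7/6-\gamma}.
\end{equation}

\begin{lemma}\label{basic}
Let $z=\Pi_{\leq N}u$, $t,t'\in[0,T]$ and $K,K'\geq D$.
\begin{itemize}
\item[(i)] $\|\Pi_{\leq K}F(u(t))\|_2\lesssim E^{1/2}K^{1-c}$.
\item[(ii)] $\|z(t)-z(t')\|_2^2\lesssim E|t-t'|$.
\item[(iii)] If $|t-t'|\leq K^{-2}$, then
$$\|\Pi_{\leq K'}(u(t)-u(t'))\|_2\lesssim\min(1,K'/K)a_K,\qquad\|u(t)-u(t')\|_{H^\eta}\lesssim K^\eta a_K .$$
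\item[(iv)] Let $I\subset[0,T]$ be an interval. If $|I|\leq1/D$, then $\|u-z\|_{L^{2p}_I}\lesssim N^{-c}$. If $|I|\leq1$, then $\|u\|_{L^{2p}_I}^{2p}\lesssim N^{7/6}$, and $\|u\|_{L^q_I}\lesssim N^{O(1)}$ for $q=2p+\frac1{10}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\frac87(p+1)\leq\frac{12p}7<\frac2{1-s}$. By \eqref{tail} and \eqref{bern}, $u-z$ is therefore $O(1)$ in $L^{8(p+1)/7}$. So $F(u)=F_1+F_2$ with
$$\|F_1\|_{(p+2)/(p+1)}\lesssim E^{(p+1)/(p+2)},\qquad\|F_2\|_{8/7}\lesssim1 .$$
By \eqref{bern}, $\|\Pi_{\leq K}F(u)\|_2\lesssim KE^{1/2}(E^{p/2}/K^2)^{1/(p+2)}+K^{3/4}$. This gives (i), because $E^{p/2}\leq K^{7/4}$.

The function $d=z(t)-z(t')$ has energy $O(E)$. Pairing it with the equation and using the same splitting, we get $|\langle\partial_tz,d\rangle|\lesssim E$, whence (ii).

By (i) and \eqref{boot}, $\|\Pi_{\leq K'}\partial_tu\|_2\lesssim K'\max(K',N)^{1-s}$. Together with \eqref{tail} this gives (iii).

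For (iv), let $X=\|u-z\|_{L^{2p}_I}^{2p}<\infty$. Since $p+2\leq\frac43(p+1)\leq2p$,
$$\Gamma:=1+\|F(u)\|_{L^{4/3}_I}^{4/3}\lesssim1+X+|I|E^{(p+4)/6}.$$
Let $K>N$. We interpolate \eqref{star} with the bound $\|\Pi_Ku(t)\|_{q_1}\lesssim K^{1-s}$, valid for every $q_1<\infty$, and obtain
\begin{equation}\label{crude}
\|\Pi_Ku\|_{L^q_I}^q\lesssim K^{\eta-8s/3+(q-4)(1-s)}\,\Gamma,\qquad4\leq q<\infty .
\end{equation}
Note that
\begin{equation}\label{sp}
(p-2)(1-s)\leq\tfrac76\big(1-\tfrac2p\big)\leq\tfrac76s .
\end{equation}
Hence $\kappa_1:=\frac83s-(2p-4)(1-s)\geq\frac s3$, and $X\la N^{-\kappa_1}\Gamma$. Moreover $N^{-\kappa_1}E^{(p+4)/6}=N^{-8/3}E^{7p/6}\leq N^{1/18}$. It follows that $X\la N^{-s/3}+|I|N^{1/18}$. With \eqref{static}, this proves the first two claims. The last one follows by summing \eqref{crude}, since $\frac1{10}(1-s)<\frac s3$.
\end{proof}

We now define the modified energy. Fix $\theta\in C_c^\infty((0,1))$ with $\theta\geq0$ and $\int\theta=1$. Let $h=N^{-2}$ and $\theta_h=h^{-1}\theta(\cdot/h)$, and write
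$$u^h(t)=\int\theta_h(r)u(t-r)\,dr,\qquad\delta_ru(t)=u(t)-u(t-r).$$
Then $i\partial_tu^h=Hu^h+F(u)^h$, and consequently
\begin{equation}\label{dE}
\frac d{dt}\cE(u^h)=\Re\big\langle F(u^h)-F(u)^h,\partial_tu^h\big\rangle .
\end{equation}

\begin{lemma}\label{compare}
Let $\cE_N(f)=\cE(\Pi_{\leq N}f)+N^2\|\Pi_{>N}f\|_2^2$. For $t,t'\in[0,T]$ with $|t-t'|\leq h$,
$$\cE(\Pi_{\leq N}u(t))\lesssim\cE_N(u(t'))+N^{-c}E .$$
For $t\in[h,T]$,
$$\cE(\Pi_{\leq N}u(t))\lesssim\cE(u^h(t))+N^{-c}E\lesssim\cE_N(u(t-h))+N^{-c}E\lesssim E .$$
\end{lemma}

\begin{proof}
Let $d=u(t)-e^{-i(t-t')H}u(t')$. By Lemma~\ref{basic}(i) and \eqref{tail}, $\|d\|_2\lesssim hE^{1/2}K^{1-c}+K^{-s}$ for all $K\geq N$. Choosing $K\sim N^{1+c/2}$ and decreasing $c$, we get $N\|d\|_2\lesssim N^{-c}E^{1/2}$. This gives the first inequality for the kinetic part of $\cE$.

Up to $O(N^{-c}E^{1/2})$ in $\cH^1$, we also get $\Pi_{\leq N}u^h(t)=\Theta(hH)\Pi_{\leq N}u(t)$, where $\Theta(y)=\int\theta(r)e^{iry}dr$ satisfies $\frac12\leq|\Theta|\leq1$ on $[0,1]$. For the high frequencies, the identity $Hu^h=i\partial_tu^h-F(u)^h$ and Lemma~\ref{basic}(i) give
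$$\|\Pi_{>N}u^h(t)\|_{\cH^1}\lesssim N\|\Pi_{>N}u(t-h)\|_2+N^{-c}E^{1/2}.$$
This settles all the kinetic parts.

Let $f$ be the difference of two of the functions $u^h(t)$, $\Pi_{\leq N}u(t)$, $\Pi_{\leq N}u(t')$. Then $\|f\|_{\cH^1}^2\lesssim E$, and $\|f\|_2\lesssim a_N$ by Lemma~\ref{basic}(iii). So $\|f\|_{p+2}^{p+2}\lesssim\|f\|_2^2\|f\|_{\cH^1}^p\lesssim N^{-5/6}E$, which settles the potential parts.
\end{proof}

The proof of the following almost conservation law is postponed to Section~\ref{sec7}.

\begin{prop}\label{flux}
If $h\leq t_1\leq t_2\leq T$ and $t_2-t_1\leq1$, then
$$|\cE(u^h(t_2))-\cE(u^h(t_1))|\la N^{-\gamma/2}E .$$
\end{prop}

We can now dispense with assumption \eqref{boot}.

\begin{prop}\label{apriori}
Let $s_0$ satisfy \eqref{range}, let $\mathcal K\subset H^{s_0}$ be compact, and let $q=2p+\frac1{10}$. Uniformly in $\eps\in(0,1)$ and $u(0)\in\mathcal K\cap H^2$,
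\begin{gather*}
\|u\|_{L^\infty([0,T];H^{s_0})}+\|u\|_{L^q_{[0,T]}}\lesssim(1+T)^{O(1)},\\
\lim_{N\to\infty}\|\Pi_{>N}u\|_{L^\infty([0,T];H^{s_0})}=0 .
\end{gather*}
\end{prop}

\begin{proof}
Choose $s<s_0$ in the range \eqref{range}, so close to $s_0$ that $2(s_0-s)$ is smaller than the exponent $c$ in \eqref{improve} below. Since $\|f\|_{p+2}^{p+2}\lesssim\|f\|_{\cH^{1-2/p}}^p\|f\|_{\cH^1}^2$,
$$\cE_N(u(0))\lesssim e_N:=\langle\min(H,N^2)u(0),u(0)\rangle\lesssim N^{2-2s_0}.$$
If \eqref{boot} holds with $N=N_0$ on $[0,T']\subset[0,T]$, then it holds there with any $N\geq N_0$. Lemma~\ref{compare} and Proposition~\ref{flux} then give
\begin{equation}\label{improve}
\cE(\Pi_{\leq N}u(t))\lesssim e_N+(1+T)N^{2-2s-c},\qquad N\geq N_0,\ t\in[0,T'].
\end{equation}
For a suitable $N_0\lesssim(1+T)^{O(1)}$, this improves \eqref{boot} by a factor $\frac12$, and the improved bound holds at $t=0$. For a given $H^2$ solution, \eqref{boot} holds automatically for all but finitely many $K$. By continuity, \eqref{boot} and \eqref{improve} hold on $[0,T]$.

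The $L^q$ bound now follows from Lemma~\ref{basic}(iv). The other claims follow on multiplying \eqref{improve} by $N^{2s_0-2}$ and summing. Indeed, by the spectral theorem,
$$\sum_{N>N_1}N^{2s_0-2}\langle\min(H,N^2)f,f\rangle\lesssim N_1^{2s_0-2\nu}\|f\|_{H^\nu}^2,\qquad s_0\leq\nu<1 .$$
By density, the left-hand side tends to $0$ as $N_1\to\infty$, uniformly on $\mathcal K$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

Since $\overline{u(-t)}$ is a solution whenever $u$ is, we only consider $t\geq0$. If a solution is bounded in $L^\infty H^s\cap L^{2p}_{[0,T]}$, then $\partial_tu$ is bounded in $L^{4/3}\cH^{-2}$. By interpolation, $u$ is then H\"older continuous in time with values in $L^2$.

\subsection{Uniqueness}
Let $u_1,u_2\in\mathcal S^s$ solve \eqref{red} with the same datum. Then $w=u_1-u_2$ solves
$$i\partial_tw=Hw+\cA w,\qquad\cA=\int_0^1F'(u_2+aw)\,da .$$
Here $\cA(t,x)$ is a symmetric endomorphism of $\mathbb C=\R^2$. We extend $w$ and $\cA$ by $0$ for $t<0$. Interpolating the H\"older continuity of the $u_j$ with their $L^q$ bounds, $q>2p$, we find $\beta>0$ such that
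$$\|\delta_r\cA\|_{L^2_{[0,1]}}\lesssim r^\beta,\qquad\|\cA\|_{L^2_I}\lesssim|I|^\beta\quad(I\subset[0,1]).$$
Let $T\leq1$ and $X=\|w\|_{L^4_{[0,T]}}$, and let $h=K^{-2}$ with $K$ arbitrary. Then
\begin{multline*}
\frac d{dt}\Big(\|w^h\|_{\cH^1}^2+\Re\langle\cA^hw^h,w^h\rangle\Big)\\
=\Re\langle(\partial_t\cA^h)w^h,w^h\rangle+2\Re\langle\cA^hw^h-(\cA w)^h,\partial_tw^h\rangle .
\end{multline*}
On $[0,T]\times\T^2$ we have
$$\|\partial_t\cA^h\|_{L^2}\lesssim h^{\beta-1},\quad\|\cA^hw^h-(\cA w)^h\|_{L^{4/3}}\lesssim h^\beta X,\quad\|\partial_tw^h\|_{L^4}\lesssim h^{-1}X .$$
Also $\|\cA^h(t)\|_2\|w^h(t)\|_4^2\lesssim h^{\beta-1}X^2$. Hence $\|w^h(t)\|_{\cH^1}\lesssim K^{1-\beta}X$ for $t\leq T$. By the Duhamel formula on $[t-h,t]$ and \eqref{bern},
$$\|\Pi_K(w^h(t)-\Theta(hH)w(t))\|_2\lesssim K^{1/2}h^{1/4+\beta}X=K^{-2\beta}X .$$
Thus $\|\Pi_Kw(t)\|_2\lesssim K^{-\beta}X$. The Duhamel formula on $[0,t]$ also gives $\|\Pi_Kw(t)\|_2\lesssim K^{1/2}T^\beta X$. Combining the two bounds, we get $\|\Pi_Kw(t)\|_2\lesssim T^{\beta'}K^{-\beta'}X$ for some $\beta'>0$.

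We apply \eqref{star} with $\|\cA w\|_{L^{4/3}}\lesssim X$ and sum over $K$. This yields $X\lesssim T^{2\beta'/3}X$. So $w$ vanishes for a short time and, by connectedness, for all times.

\subsection{Existence and convergence of the approximate solutions}
Let $\eps_j\in(0,1)$ be a sequence which is constant or tends to $0$, and let $\eps$ be its limit. Let $u_j$ be the solutions for $H_{\eps_j}$ with data $f_j\in H^2$, where $f_j\to u_0$ in $H^s$.

By Proposition~\ref{apriori}, the $u_j$ are bounded in $L^\infty H^s\cap L^q_{[0,T]}$, hence equicontinuous in $L^2$. The tails $\Pi_{>N}u_j$ are uniformly small in $H^s$, and for fixed $N$ the functions $\Pi_{\leq N}u_j$ are bounded in $H^\nu$ for $s<\nu<1$. So $(u_j)$ is relatively compact in $\mathcal C([0,T];H^s)$.

Along a convergent subsequence, $u_j\to u$ in $L^{2p}_{[0,T]}$, and so $F(u_j)\to F(u)$ in $L^1H^{-1/2}$. By Lemma~\ref{forms}, $e^{-itH_{\eps_j}}\to e^{-itH_\eps}$ strongly on $H^{-1/2}$, locally uniformly in $t$. Hence $u$ solves \eqref{red}, and it inherits the bounds of Proposition~\ref{apriori}. By uniqueness the whole sequence converges.

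This constructs $\Phi_\eps(u_0)$ and proves both continuity statements along sequences of $H^2$ data. The general case follows by a diagonal argument. \qed

\section{Proof of Theorem~\ref{thm1}}
A function $u_\eps$ solves the equation in \eqref{NLSeps} if and only if $|\lambda|^{1/p}e^{-i(C_\eps+c_\omega)t}u_\eps(-t)$ solves \eqref{red}. Therefore
$$e^{iC_\eps t}u_\eps(t)=|\lambda|^{-1/p}e^{-ic_\omega t}\,\Phi_\eps(|\lambda|^{1/p}u_{0,\eps})(-t).$$
Theorem~\ref{thm2} now gives existence, uniqueness, \eqref{conv} and the polynomial bound. By \eqref{TVprop}, $e^{Y_\eps}\to e^Y$ as multipliers of $H^s$. The map $f\mapsto|f|$ is continuous on $H^s$, by dominated convergence in the Gagliardo seminorm. The two remaining convergences follow. \qed

\section{Proof of Proposition~\ref{flux}}\label{sec7}

We keep the assumptions and notations of Section~\ref{sec4}. For $K\geq D$ we set
$$J_K=D+N^{5/2}K^{-2},\qquad\tau_K=1/J_K .$$
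Thus $J_D\sim N^{7/6}$, and $J_K\sim D$ for $K\geq N$. In this section $\Pi'_D=\Pi_{\leq D}$, and $\Pi'_K=\Pi_K$ for $K>D$.

\subsection{The time increments are almost free waves}

\begin{lemma}\label{smooth}
Let $D\leq K\leq N^{1000}$ and $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\leq\tau_K$. Then
$$\big\||u|^{p/2}e^{-i(t-t_0)H}\Pi'_Kf\big\|_{L^2_I}\lesssim N^{-c}\|f\|_2 .$$
\end{lemma}

\begin{proof}
We may assume $f=\Pi'_Kf$ and $\|f\|_2=1$. By \eqref{static} and Lemma~\ref{basic}(iv),
$$\big\||u|^p\big\|_{L^2_I}^2\lesssim\tau N^{7/6-\gamma}+N^{-c}\lesssim N^{1/2}.$$
The case $K=D$ follows from the first of these inequalities and \eqref{str}.

Let $K>D$. Choose $\phi\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,1]$, and put $f_0=\phi(-\Delta/K^2)f$. Since $f=\phi(H/K^2)f$, Fourier inversion and Proposition~\ref{echo} give $\|f-f_0\|_2\lesssim K^{-1/2}$. Hence, by \eqref{str},
$$\|e^{-i(t-t_0)H}f-e^{i(t-t_0)\Delta}f_0\|_{L^4_I}^2\lesssim N^{-1/2}.$$
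We may thus replace the wave by $e^{i(t-t_0)\Delta}f_0$. By Lemma~\ref{basic}(iv) we may also replace $u$ by $z=\Pi_{\leq N}u$. We extend $z$ continuously by constants outside $[0,T]$.

Let $K_*=\min(K,N)$, $L_0\sim K_*^{1/2}$ and $z_L=(S_L-S_{L/2})z$. Then
$$|z|^p\lesssim|S_{L_0}z|^p+\sum_{L>L_0}L^\eta|z_L|^p .$$
Lemma~\ref{basic}(ii) and \eqref{equiv} give $\|z_L(t)\|_2\lesssim E^{1/2}L^{\eta-1}$. By the inequalities of Bernstein and H\"older and \eqref{static},
\begin{align*}
\|z_L\|_p^p&\lesssim\min\big(L^{p-2}\|z_L\|_2^p,\ \|z_L\|_2\|z_L\|_{2p-2}^{p-1}\big)\\
&\lesssim L^\eta\min\big(N^{7/6}L^{-2},N^{21/32}L^{-1}\big).
\end{align*}
We now apply Lemma~\ref{weight}, noting that $\tau\leq1/D$. By part (b), $S_{L_0}z$ contributes
$$\lesssim N^{7/24}(\tau^{1/2}+K_*^{-1/2})\lesssim N^{-1/24}.$$
By part (b) again, the terms with $L_0<L\leq D$ contribute
$$\la N^{7/6}\tau^{1/2}K_*^{-1}+N^{21/32}K_*^{-1}\lesssim N^{-1/12}+N^{-1/96}.$$
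By part (a), the terms with $L>D$ contribute $\la N^{7/6}D^{-2}\leq N^{-1/6}$.
\end{proof}

We deduce the following by a variant of Kato's theory of smooth perturbations \cite{Ka1}.

\begin{prop}\label{incr}
Let $D\leq K\leq N^{10}$ and $0<r\leq K^{-2}$. Put $w=\delta_ru$ and $V=|u(t)|^p+|u(t-r)|^p$ for $t\in[r,T]$, and $w=V=0$ otherwise. For every interval $I$ of length $\tau_K$ and every $\rho\in\R$,
\begin{gather}
\|V^{1/2}w\|_{L^2_I}+\|w\|_{L^4_I}\la a_K,\label{Vw}\\
\|w(\cdot+\rho)-e^{i\rho\Delta}w\|_{L^2_I}\la(|\rho|+N^{-20})^{1/2}a_K.\label{X}
\end{gather}
\end{prop}

\begin{proof}
On $[r,T]$ we have $i\partial_tw=Hw+g$ with $|g|\lesssim V|w|$. By \eqref{tail} and \eqref{crude}, $\Pi_{>N^{1000}}w$ is $O(N^{-200})$ in $L^\infty L^2\cap L^4_I$, so its contribution is negligible. There remain $O(\log N)$ pieces $\Pi'_{K'}w$.

To prove \eqref{Vw}, replace $I$ by $I\cap[r,T]$ and let $X=\|V^{1/2}w\|_{L^2_I}<\infty$. Given $K'$, cut $I$ into $k\lesssim1+(K/K')^2$ intervals $I_j$ of length at most $\tau_{K'}$. By Lemma~\ref{basic}(iii),
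\begin{equation}\label{kpieces}
k^{1/2}\|\Pi'_{K'}w\|_{L^\infty L^2}\lesssim a_K .
\end{equation}
We claim that the operator on $L^2_{I_j}$ with kernel
$$\mathbf 1_{t'<t}\,V^{1/2}(t)e^{-i(t-t')H}\Pi'_{K'}V^{1/2}(t')$$
has norm $O(N^{-2c}\log N)$. To see this, decompose $\{t'<t\}$ into the products of the left and right halves of the dyadic subintervals of $I_j$. By Lemma~\ref{smooth} and its dual, each generation has norm $O(N^{-2c})$. Stop at intervals of length $\ell=N^{-3000}$. By \eqref{bern}, the remaining diagonal blocks have norm $O(K'\ell^{1/2}\|V\|_{L^2_I})$, which is negligible. This proves the claim.

We apply the Duhamel formula on each $I_j$, and sum in $\ell^2$ over $j$ and in $\ell^1$ over $K'$. Lemma~\ref{smooth}, \eqref{kpieces} and the claim give
$$X\lesssim a_K+N^{-2c}(\log N)^2X ,$$
so $X\lesssim a_K$. Next, \eqref{str}, the dual of Lemma~\ref{smooth} and the Christ--Kiselev lemma give
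$$\|\Pi'_{K'}w\|_{L^4_{I_j}}\la\|\Pi'_{K'}w\|_{L^\infty L^2}+\|V^{1/2}w\|_{L^2_{I_j}} .$$
Summing in the same way completes the proof of \eqref{Vw}.

To prove \eqref{X}, we may assume $0<\rho\leq\tau_K$, since $\|w\|_{L^\infty L^2}\lesssim a_K$. For the same reason we may discard the times $t$ for which exactly one of $t$, $t+\rho$ lies in $[r,T]$: they form a set of measure at most $2\rho$. By Proposition~\ref{echo} with $\beta$ close to $\frac12$ and Lemma~\ref{basic}(iii), we may replace $e^{i\rho\Delta}$ by $e^{-i\rho H}$. If $\rho\leq\tau_{K'}$, the dual of Lemma~\ref{smooth} gives
$$\|\Pi'_{K'}(w(t+\rho)-e^{-i\rho H}w(t))\|_2^2\lesssim\|V^{1/2}w\|_{L^2_{[t,t+\rho]}}^2,$$
and the integral of the right-hand side over $t\in I$ is $O(\rho a_K^2)$. If $\rho>\tau_{K'}$, then $K'<K$ and
$$\tau_K\|\Pi'_{K'}w\|_{L^\infty L^2}^2\lesssim\tau_K(K'/K)^2a_K^2\leq\tau_{K'}a_K^2\leq\rho a_K^2 .$$
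This proves \eqref{X}.
\end{proof}

\subsection{Reduction to a trilinear estimate}
Let $I_0=[t_1,t_2]$, $0<r\leq h$ and $w=\delta_ru$. By \eqref{Vw} and Lemma~\ref{basic}(iv),
\begin{equation}\label{w4}
\|w\|_{L^4_{I_0}}^4\la Da_N^4,\qquad\|Vw\|_{L^{4/3}_{I_0}}\leq\|V\|_{L^2_{I_0}}^{1/2}\|V^{1/2}w\|_{L^2_{I_0}}\la N^{5/8}a_N .
\end{equation}
Put $m=\max(1,K/N)$. By \eqref{star} and \eqref{bern}, for every $K$ and $q<\infty$,
$$\|\Pi_Kw\|_{L^4_{I_0}}^4\la m^{\eta-8s/3}N^{5/6}a_N^4,\qquad\|\Pi_Kw(t)\|_q\lesssim m^{1-s}E^{1/2}.$$
We interpolate and sum over $K$, using \eqref{sp}. This gives
\begin{equation}\label{wp}
\|w\|_{L^{p+2}_{I_0}}^{p+2}\la N^{5/6}E^{(p-2)/2}a_N^4 .
\end{equation}

Let $d_r=u(t-r)-u^h(t)$. Since $\int\theta_h(r)d_r\,dr=0$, Taylor's formula gives
$$F(u)^h-F(u^h)=\int\theta_h(r)\Big(\tfrac12F''(u^h)[d_r,d_r]+O\big(|u^h|^{p-2}|d_r|^3+|d_r|^{p+1}\big)\Big)dr .$$
Both $d_r$ and $h\partial_tu^h$ are integrals of $\delta_{r'}u$, $0<r'\leq h$, against measures of total variation $O(1)$.

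Let $v$ be the projection of $u^h$ on the disc of radius $E^{1/2}\log N$ in $\mathbb C$. By Lemma~\ref{compare} and Trudinger's inequality, the set where $v(t)\neq u^h(t)$ has measure $O(N^{-\infty})$. We may therefore replace $u^h$ by $v$ in the coefficients above. By \eqref{w4} and \eqref{wp}, the remainder contributes to the integral of \eqref{dE} over $I_0$ an amount
$$\la h^{-1}N^{5/6}E^{(p-2)/2}a_N^4=N^{-\gamma}E .$$
Now $h^{-1}a_N^3=E^{3/2}/N$. It thus remains to prove that
\begin{equation}\label{goal}
\Big|\int_{I_0}\int_{\T^2}G_0\,w^1w^2w^3\Big|\la N .
\end{equation}
Here each $w^j$ is $a_N^{-1}\delta_{r_j}u$ or its conjugate, with $0<r_j\leq h$, and $G_0$ is a component of $N^{\gamma/2}E^{1/2}F''(v)$.

We have $\|G_0\|_\infty\la N^{7/6}$, and $\|G_0(t)\|_2\lesssim N^{2/3}$ by \eqref{static}. Lemmas~\ref{basic} and~\ref{compare} give
$$\|u^h(t,\cdot+x)-u^h(t')\|_2\lesssim E^{1/2}\big(|t-t'|^{1/2}+|x|^{1-\eta}\big);$$
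for $|t-t'|\leq h$ we use $\|\partial_tu^h\|_2\lesssim a_N/h$. Since $F''$ has Lipschitz constant $\la E^{(p-2)/2}$ on the disc, $G_0$ satisfies the same estimate with $N^{7/6}$ in place of $E^{1/2}$.

By \eqref{Vw}, a subinterval of length $O(1/D)$ contributes $\la N^{7/6}D^{-1/2}\leq N$ to \eqref{goal}. We may thus insert a smooth cutoff $\varphi(t)$ with $|\varphi'|\lesssim D$, supported in $I_0$ at distance at least $1/D$ from its endpoints. Let $\psi(t)$ be a translate of a fixed Schwartz function, with spectrum in $[-1,1]$ and $\psi\geq1$ on $I_0$. Write $\varphi G_0=\psi G$, with $G=0$ outside $I_0$. Since $N^{2/3}D^{1/2}\lesssim N^{7/6}$, the function $G$ has the same modulus of continuity as $G_0$, now on all of $\R\times\T^2$. Hence
\begin{equation}\label{G}
\|G\|_{L^\infty}\la N^{7/6},\qquad\|G\|_{L^\infty L^2}\lesssim N^{2/3},\qquad\|G-S_LG\|_{L^\infty L^2}\la\frac{N^{7/6}}L
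\end{equation}
for $L\leq N^{10}$. We have to show that $|\iint\psi G\,w^1w^2w^3|\la N$. We denote by $L^q_*$ the supremum of the $L^q_I$ norms over intervals of length one. By the decay of $\psi$, estimates in these norms suffice.

\subsection{Frequency decomposition}
Extend $u$ by $0$ outside $[0,T]$. Let $\zeta_D=\zeta(\sigma/D^2)$, and $\zeta_K=\zeta(\sigma/K^2)-\zeta(4\sigma/K^2)$ for $K>D$. For $0<r\leq h$, let $k_K$ be the kernel of the multiplier
$$\zeta_K(\sigma)\frac{1-e^{ir\sigma}}{1-e^{i\sigma/K^2}} .$$
This multiplier is smooth, $\|k_K\|_{L^1}\lesssim\min(1,K^2/N^2)$, and $k_K$ has mass $O(N^{-\infty})$ on $\{|t|\gtrsim1/D\}$. Set
$$w_K=a_N^{-1}k_K*\big(\mathbf 1_{[K^{-2},T]}\,\delta_{K^{-2}}u\big),\qquad\alpha_K=\min\big(K/N,(N/K)^s\big).$$
By Lemma~\ref{basic}(iii) with $K=N^{10}$, on the support of $\varphi$ we have
$$a_N^{-1}\delta_ru=\sum_{D\leq K\leq N^{10}}w_K+O(N^{-3})\quad\text{in }L^\infty L^2 .$$
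We shall often use
\begin{equation}\label{aJ}
\alpha_K^2J_K\leq\alpha_K^2D+N^{1/2}\lesssim D .
\end{equation}
By Lemma~\ref{basic}(iii) and \eqref{Vw},
\begin{equation}\label{wK}
\|w_K\|_{L^\infty L^2}\lesssim\alpha_K,\qquad\|w_K\|_{L^4_*}^2\la\alpha_K^2J_K^{1/2}\lesssim\alpha_KD^{1/2}.
\end{equation}
In particular the error $O(N^{-3})$ is harmless. It suffices to treat one triple $w_{K_1},w_{K_2},w_{K_3}$. Let $M=\max K_j$ and $\bar\alpha=\min(1,M/N)$, so that $\alpha_{K_j}\leq\bar\alpha$.

If $M\leq N^{3/4}$, then \eqref{G} and \eqref{wK} give the bound $\la N^{7/6}\bar\alpha^2D^{1/2}\lesssim N$. From now on $M>N^{3/4}$.

Let $y_K$ be obtained from $w_K$ by applying the multiplier $\zeta((\sigma-|n|^2)/(DM))$. Let $f=e^{-it\Delta}w_K$, and let $f_\mu$ be obtained from $f$ by applying $\zeta(\sigma/\mu)$, so that $y_K=e^{it\Delta}f_{DM}$. By \eqref{X}, on every interval $I$ of length $\tau_K$,
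$$\|f-f_\mu\|_{L^2_I}\la\mu^{-1/2}\alpha_K,\qquad1\leq\mu\leq DM .$$
This has two consequences. The first is
\begin{equation}\label{off}
\|w_K-y_K\|_{L^2_*}\la\alpha_K\big(J_K/(DM)\big)^{1/2}\lesssim M^{-1/2}.
\end{equation}
For the second, write $f_{DM}$ as the sum of one $f_\mu$ with $\mu\sim J_K$ and of the dyadic differences $f_\mu-f_{\mu/2}$ with larger $\mu$. Multiply each piece by a smooth cutoff adapted to $I$. The resulting function $b$ satisfies $\|b\|_{L^2}+\mu^{-1}\|\partial_tb\|_{L^2}\la\mu^{-1/2}\alpha_K$. Its Fourier transform in time therefore has $L^1_\sigma L^2_x$ norm $\la\alpha_K$. So on $I$ we have
\begin{equation}\label{rep}
y_K(t)=\int e^{-i\sigma t}e^{it\Delta}\phi_\sigma\,d\sigma,\qquad\int\|\phi_\sigma\|_2\,d\sigma\la\alpha_K,
\end{equation}
where the $\phi_\sigma$ contain only spatial frequencies of $y_K$. These frequencies are $O(M)$. By Minkowski's inequality, estimates for free waves on intervals of length at most $\tau_K$ now apply to $y_K$. In particular, $y_K$ satisfies the $L^4_*$ bound in \eqref{wK}. By Lemma~\ref{disp}, on unit time intervals,
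\begin{equation}\label{2inf}
\|y_K\|_{L^2L^\infty}\la\alpha_K(J_K+M)^{1/2}\lesssim M^{1/2}.
\end{equation}

We now replace each $w_{K_j}$ by $y_j=y_{K_j}$, and then $G$ by $S_{c_0M}G$, where $c_0$ is a small dyadic constant. We estimate the errors by H\"older's inequality, with two factors in $L^4_*$. For the remaining factors we use \eqref{G} with \eqref{off} in the first replacement, and \eqref{G} with \eqref{2inf} in the second. In both cases the error is
$$\la N^{7/6}M^{-1/2}\,\bar\alpha D^{1/2}\lesssim N .$$

\subsection{The resonant interactions}
Let $G_D=S_DG$, and $G_L=(S_L-S_{L/2})G$ for $L>D$. It remains to bound the contribution of one $G_L$ with $D\leq L\leq c_0M$.

On the spectrum of $y_j$ we have $\sigma_j=|n_j|^2+O(DM)$ and $|\sigma_j|\lesssim K_j^2$, with $|\sigma_j|\sim K_j^2$ if $K_j>D$. Hence $\sigma_1+\sigma_2+\sigma_3\sim M^2\gg L^2$, and the integral vanishes if all or none of the factors are conjugated. By symmetry we are left with
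$$\Lambda=\iint\psi G_L\,y_1y_2\overline{y_3},\qquad K_1\geq K_2=:K .$$
The frequencies that contribute satisfy $n_3=n_1+n_2+O(L)$ and $\sigma_3=\sigma_1+\sigma_2+O(L^2)$. It follows that
$$K_1\sim K_3\sim|n_1|\sim|n_3|\sim M,\qquad n_1\cdot n_2=O(LM),\qquad|n_1-n_2|\sim M,$$
and that $n_2$ is as in Lemma~\ref{triples}.

Let $y_{j,Q}$ be the part of $y_j$ with spatial frequencies in the square $Q$ of side $L$. After splitting $y_1$ and $y_2$ into $O(1)$ parts, we may assume that all the squares of $y_1$ are at distance $\sim M$ from all those of $y_2$. We apply Lemma~\ref{triples} at each point $(t,x)$, and then Cauchy--Schwarz. This gives
\begin{equation}\label{RAB}
|\Lambda|^2\lesssim R\,A\,B,
\end{equation}
where, with suprema over unit intervals,
$$A=\sup_I\sum_Q\|G_Ly_{3,Q}\|_{L^2_I}^2,\qquad B=\sup_I\sum_{Q,Q'}\|y_{1,Q}\,y_{2,Q'}\|_{L^2_I}^2 .$$
Put $m=\max(1,M/N)$ and $M_*=\min(M,N)$.

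\emph{Estimate of $A$.} We claim that
\begin{equation}\label{A}
A\la m^{-2s}N^{7/3}L^{-1}.
\end{equation}
We use \eqref{rep} on each of $O(J_M)$ intervals of length $\tau_{K_3}\sim\tau_M$. If $L>D$, then Lemma~\ref{weight}(a) and \eqref{G} give
$$A\la\alpha_M^2(J_M+L)N^{7/3}L^{-2},$$
and \eqref{A} follows since $\alpha_M^2J_M\lesssim m^{-2s}D$.

If $L=D$, we split $S_DG$ into one piece $S_{L'}G$ with $L'\sim N^{1/2}$ and the pieces $(S_{L'}-S_{L'/2})G$ with larger $L'\leq D$. By \eqref{G}, each piece has $L^\infty L^2$ norm $\la N^{7/6}/L'$. Lemma~\ref{weight}(b) gives
$$A\la N^{7/3}\alpha_M^2M_*^{-1}\big(J_M^{1/2}+J_MN^{-1/2}\big).$$
Now $\alpha_M^2M_*^{-1}=m^{-2s}M_*N^{-2}$, $M_*J_M^{1/2}\lesssim N^{4/3}$ and $M_*J_M\lesssim N^{11/6}$. Hence $A\la m^{-2s}N^{5/3}$, which is \eqref{A}.

\emph{Estimate of $RB$.} Let $J=J_K+M^{2/3}\lesssim m^{2/3}J_K$. We use \eqref{rep} and Lemma~\ref{bil} on intervals of length $1/J$, and get
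$$B\la\alpha_M^2\alpha_K^2\big(JL/M+J^{1/2}\big).$$
Since $L\geq D$, we have $R\leq m\min(N/K,N^{1/6})$. By \eqref{aJ} and $\alpha_K\leq\min(1,K/N)$,
$$R\alpha_K^2J_K\lesssim mD,\qquad R\alpha_K^2J_K^{1/2}\lesssim mD^{1/2}.$$
Also $\alpha_M^2\leq m^{-2s}$ and $\alpha_M^2/M\leq m^{-2s-1}/N$. Therefore
\begin{equation}\label{B}
RB\la m^{-2s}\big(m^{2/3}DL/N+m^{4/3}D^{1/2}\big)\lesssim m^{4/3-2s}LN^{-1/3}.
\end{equation}

Combining \eqref{RAB}, \eqref{A} and \eqref{B}, we obtain $|\Lambda|^2\la m^{4/3-4s}N^2\leq N^2$, because $s>\frac13$. This proves \eqref{goal}, and with it Proposition~\ref{flux}. \qed

\end{document}
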